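\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bS}{\overline{S}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Hyperbolicity of Surface Homeomorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the homeomorphism group of the projective plane is Gromov hyperbolic and quasi-isometric to the fine curve graph. More generally, for a surface of finite type, the identity component of the homeomorphism group is coarsely bounded, non-trivially hyperbolic, or of infinite coarse rank, and the second alternative occurs for exactly three surfaces.
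\end{abstract}

\section{Introduction}

Let $S$ be a connected surface of finite type, orientable or not. By this we mean a closed surface from which a finite, possibly empty, set of punctures has been removed. Let $\Homeo_0(S)$ be the identity component of its homeomorphism group, with the compact-open topology. This group has a coarsely bounded generating set, and therefore a canonical quasi-isometry type, given by the \emph{fragmentation norm} (see Section~\ref{subsec:norm}). We call the group \emph{non-trivially hyperbolic} if it is unbounded and Gromov hyperbolic. It has \emph{infinite coarse rank} if $\ZZ^k$ quasi-isometrically embeds in it for every $k$.

Our main result is the following classification.

\begin{theorem}\label{thm:main}
Let $S$ be a connected surface of finite type.
\begin{enumerate}
\item If $S$ is the sphere, the plane or the open annulus, then $\Homeo_0(S)$ is coarsely bounded.
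\item If $S$ is the projective plane, the open M\"obius band or the thrice-punctured sphere, then $\Homeo_0(S)$ is non-trivially hyperbolic.
\item In every other case, $\Homeo_0(S)$ has infinite coarse rank.
\end{enumerate}
\end{theorem}

Figure~\ref{fig:chart} shows how the topology of $S$ decides between the three cases.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small,
  box/.style={draw,rounded corners=3pt,align=center,inner sep=5pt}]
\node[box,text width=58mm] (q1) at (0,0)
  {Does $S$ contain a two-sided simple closed curve bounding neither a disk nor a once-punctured disk?};
\node[box,text width=36mm] (r) at (7,0) {Infinite coarse rank};
\node[box,text width=58mm] (q2) at (0,-2) {Is $S$ a sphere with at most two punctures?};
\node[box,text width=36mm] (b) at (7,-2) {Coarsely bounded};
\node[box,text width=58mm] (h) at (0,-3.7) {Non-trivially hyperbolic};
\draw[->] (q1) -- node[above]{yes} (r);
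\draw[->] (q1) -- node[right]{no} (q2);
\draw[->] (q2) -- node[above]{yes} (b);
\draw[->] (q2) -- node[right]{no} (h);
\end{tikzpicture}
\caption{The large scale geometry of $\Homeo_0(S)$.}
\label{fig:chart}
\end{figure}

The problem of determining the quasi-isometry type of the homeomorphism group of a compact manifold goes back to Mann--Rosendal \cite{MR}. Their results cover spheres and manifolds with infinite fundamental group, and so leave exactly one closed surface untreated: the projective plane. B\"oke \cite{Bok} recently showed that $\Homeo(\RP)=\Home_0(\RP)$ carries non-trivial quasimorphisms, which implies that it is unbounded, but its quasi-isometry type remained unknown. We identify it. Recall that the \emph{fine curve graph} $\calC^\dagger(\RP)$ has a vertex for each one-sided simple closed curve, not taken up to isotopy, and an edge whenever two curves meet in exactly one point.

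\begin{theorem}\label{thm:RP2}
Every orbit map $\Homeo(\RP)\to\calC^\dagger(\RP)$ is a quasi-isometry.
\end{theorem}

To our knowledge, $\RP$ is the first closed manifold whose homeomorphism group is known to be non-trivially hyperbolic. Theorem~\ref{thm:RP2} also has purely algebraic consequences. An element $f$ of a group is a \emph{distortion element} if it lies in a finitely generated subgroup in which the word length of $f^n$ is $o(n)$.

\begin{corollary}\label{cor:intro}
\leavevmode
\begin{enumerate}
\item An element of $\Homeo(\RP)$ is a distortion element if and only if it does not act loxodromically on $\calC^\dagger(\RP)$. The distortion elements form a closed subset of $\Homeo(\RP)$.
\item Let $\Homeo(\RP)$ act by isometries on a metric space $Y$, with no continuity assumption. Given $y\in Y$ and a vertex $a$ of $\calC^\dagger(\RP)$, there is a constant $K$ such that $d_Y(y,fy)\le K\,d_{\calC^\dagger}(a,fa)+K$ for all $f$.
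\end{enumerate}
\end{corollary}

\subsection{Prior results}
Part (1) of Theorem~\ref{thm:main} is known; see Calegari--Freedman \cite{CF} with its appendix by de Cornulier, Le Roux--Mann \cite{LM}, and Vlamis \cite{Vla}. We include a short proof. Part (3) for closed surfaces is due to Mann--Rosendal \cite{MR}, who extended an example from \cite{CF}, and we adapt their argument to allow punctures. For closed orientable surfaces of positive genus, Militon \cite{Mil} estimated the fragmentation norm by the diameter of the image of a fundamental domain in the universal cover. No such estimate is possible for $\RP$, whose universal cover is compact. The new content of Theorem~\ref{thm:main} is the hyperbolicity in part (2).

Fine curve graphs were introduced by Bowden--Hensel--Webb \cite{BHW}, who proved them hyperbolic for closed orientable surfaces of positive genus. B\"oke \cite{Bok}, using work of Kuno \cite{Kun}, did the same for the projective plane and the M\"obius band. Such results bound the fragmentation norm from below, but they do not make the group hyperbolic. For example, the homeomorphism group of the torus has infinite coarse rank although its fine curve graph is hyperbolic.

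For big mapping class groups, Schaffer-Cohen \cite{SC} gave the first non-trivially hyperbolic example by finding a hyperbolic graph quasi-isometric to the group. Bar-Natan--Verberne \cite{BV}, building on Bar-Natan--Qing--Rafi \cite{BNQR}, then classified the hyperbolic examples among stable surfaces. Their method is the model for this paper. They build a graph on nondisplaceable pairs of pants whose stabilizers are coarsely bounded, prove that it is hyperbolic by guessing geodesics, and compare it with the group. In the remaining cases they use non-peripheral curves to obtain infinite coarse rank.

\subsection{Overview}
The three surfaces in part (2) have finite mapping class groups, so we work with actual subsets of the surface in place of isotopy classes. The role of the nondisplaceable pair of pants is played by a \emph{core}. This is a one-sided curve in the two non-orientable cases, and an arc between distinct punctures in the thrice-punctured sphere. Any two cores intersect, and the complement of a core is a disk with at most one puncture. The latter property makes the stabilizer of a core coarsely bounded, and this is what fails for the curves of a torus.

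We join two cores by an edge when their intersection is connected. To prove that the resulting graph is hyperbolic we use the unicorn arcs of Hensel--Przytycki--Webb \cite{HPW} and the bicorn curves of Przytycki--Sisto \cite{PS} and Rasmussen \cite{Ras}. Our thin triangles lemma needs no transversality, so it applies directly to topological curves. In the non-orientable cases this gives a new proof of the hyperbolicity in \cite{Bok}, and we quote that paper only for unboundedness.

\subsection{Outline of paper}
Section~\ref{sec:groups} sets up the fragmentation norm and treats the coarsely bounded cases. Section~\ref{sec:core} defines the core graph, and Section~\ref{sec:hyp} proves that it is hyperbolic. In Section~\ref{sec:qi} we show that it is quasi-isometric to the homeomorphism group, and deduce Theorem~\ref{thm:RP2} and Corollary~\ref{cor:intro}. Section~\ref{sec:rank} handles the remaining surfaces and finishes the proof of Theorem~\ref{thm:main}.

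\section{Homeomorphism groups of finite-type surfaces}\label{sec:groups}

Write $S=\bS\ssm P$, where $\bS$ is closed and $P$ is finite, and fix a Riemannian metric on $\bS$. We identify $\Homeo(S)$ with the group of homeomorphisms of $\bS$ preserving $P$, with the topology of uniform convergence. From now on $G=\Homeo_0(S)$.

We use without further comment the standard consequences of the Schoenflies theorem: embedded finite graphs in surfaces are tame, and homeomorphisms of surfaces can be uniformly approximated by piecewise linear ones.

\subsection{The fragmentation norm}\label{subsec:norm}
A subset of $G$ is \emph{coarsely bounded} if it has finite diameter in every continuous left-invariant pseudo-metric. Consider coarsely bounded symmetric generating sets some power of which is a neighborhood of the identity. Any two of them give quasi-isometric word metrics \cite{Ros}, and this defines the quasi-isometry type of $G$.

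Call a closed disk $B\subset\bS$ \emph{admissible} if it contains at most one puncture and has none on its boundary. Let $G_B$ be the group of homeomorphisms that are supported in $B$ and fix $P$ pointwise. By the Alexander trick, $G_B$ is path connected. Choose admissible disks $B_1,\dots,B_m$ whose interiors cover $\bS$, such that each puncture lies in only one of them. The \emph{fragmentation norm} $\|f\|$ is the word length of $f$ with respect to $G_{B_1}\cup\dots\cup G_{B_m}$.

For closed surfaces, the next lemma is due to Mann--Rosendal \cite{MR}. Their proof carries over.

\begin{lemma}\label{lem:norm}
The set $G_{B_1}\cup\dots\cup G_{B_m}$ is coarsely bounded and generates $G$. The fragmentation norm is bounded on $G_B$ for each admissible disk $B$. For small $\varepsilon>0$, it is also bounded on
\[
V=\{g\in\Homeo(\bS): g|_P=\id \text{ and } g \text{ moves every point less than }\varepsilon\}.
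\]
\end{lemma}

\begin{proof}
By Edwards--Kirby \cite{EK}, in the form given in \cite[Lemma 9]{MR}, every homeomorphism $g$ of $\bS$ that is close enough to the identity factors as $g_1\cdots g_m$ with $g_i$ supported in $B_i$. A given puncture is fixed by all the factors but possibly one. If $g$ fixes that puncture, then so does the remaining factor. Hence $\|g\|\le m$ on $V$ when $\varepsilon$ is small. The subgroup generated by the $G_{B_i}$ is therefore open and connected, so it equals $G$.

An admissible disk $B$ can be shrunk by an element of $G$ into an arbitrarily small neighborhood of a point, namely of its puncture if it has one. Thus $G_B$ is conjugate into any given neighborhood of the identity. It follows that $G_B$ is coarsely bounded and has bounded norm.
\end{proof}

Consequently the metric $\|f^{-1}g\|$ represents the quasi-isometry type of $G$, and we are free to take the disks $B_i$ as small as we like. We fix a neighborhood $V$ as in the lemma.

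\subsection{The coarsely bounded cases}

\begin{proposition}\label{prop:bounded}
If $S$ is a sphere with at most two punctures, then $G$ is coarsely bounded.
\end{proposition}

\begin{proof}
Fix $p\in\bS$, chosen to be a puncture if $P\neq\emptyset$. Fix round disks $D_1\subset\operatorname{int}D$ centered at $p$, where $D$ contains no other puncture. Let $f\in G$. If $P\neq\emptyset$, then $f(p)=p$. If $P=\emptyset$, we arrange this by composing $f$ with a rotation. The rotations form a compact set, so their norms are bounded.

Choose a round disk $D_0$ centered at $p$ with $D_0\cup f(D_0)\subset\operatorname{int}D$. Since $f$ preserves orientation, some $h\in G_D$ agrees with $f$ on $D_0$. Choose $k\in G_D$ with $k(D_0)=D_1$. Then $kh^{-1}fk^{-1}$ is supported in the admissible disk $\bS\ssm\operatorname{int}D_1$. By Lemma~\ref{lem:norm}, $\|f\|$ is bounded independently of $f$.
\end{proof}

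\section{The core graph}\label{sec:core}

In Sections~\ref{sec:core}--\ref{sec:qi}, $S$ is one of the three surfaces in Theorem~\ref{thm:main}(2). We speak of the \emph{projective case} when $\bS=\RP$ and $|P|\le1$, and of the \emph{spherical case} when $\bS=S^2$ and $|P|=3$.

\subsection{Cores}

\begin{definition}
In the projective case, a \emph{core} is a one-sided simple closed curve in $S$. In the spherical case, a \emph{core} is an embedded arc in $\bS$ that joins two distinct punctures and misses the third. Cores are closed subsets of $\bS$, and no regularity is assumed.

The \emph{core graph} $\calC(S)$ has the cores as its vertices. Two distinct cores are adjacent if their intersection is connected. We write $d$ for the path metric on $\calC(S)$ and $\calN_r$ for the closed $r$-neighborhood.
\end{definition}

Any two cores meet, and the complement of a core in $\bS$ is an open disk containing at most one puncture.

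We fix three \emph{standard cores} $a_1,a_2,a_3$. In the projective case, they are three non-concurrent projective lines that miss $P$. In the spherical case, we space the punctures equally along the equator and take the three arcs into which they divide it. Any two standard cores meet in exactly one point, and $a_1\cap a_2\cap a_3=\emptyset$. We take the disks $B_i$ so small that each of them misses a standard core.

Recall that $\Homeo(S)/G$ is finite. It is trivial for $\RP$. For the M\"obius band it has order two and is generated by a reflection preserving $a_1$. In the spherical case it is represented by the twelve isometries preserving $P$.

\begin{lemma}\label{lem:orbits}
Every core has the form $ga_i$ with $g\in G$. For each $k$, the ordered pairs of cores whose intersection has at most $k$ components form finitely many $G$-orbits.
\end{lemma}

\begin{proof}
By the Schoenflies theorem, $\Homeo(S)$ is transitive on cores. Each coset of $G$ has a representative taking $a_1$ to a standard core, which gives the first claim.

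Suppose that $a\neq b$ and that $a\cap b$ has at most $k$ components. Each component is a point or an arc, so $a\cup b$ is a connected graph with at most $2k+3$ vertices, of valence at most four. Since the complement of $a$ is a disk, so is every complementary component of $a\cup b$. Thus $a\cup b$ defines a cell decomposition of $\bS$ with boundedly many cells. Up to $\Homeo(S)$, the pair $(a,b)$ is determined by the combinatorial type of this decomposition, together with a record of which cells lie in $a$, lie in $b$, or contain a puncture. There are finitely many possibilities, and $G$ has finite index in $\Homeo(S)$.
\end{proof}

\subsection{Distance estimates}

\begin{lemma}\label{lem:lipschitz}
We have $d(a_i,fa_i)\le2\|f\|$ for all $f\in G$ and all $i$. In particular, $\calC(S)$ is connected.
\end{lemma}

\begin{proof}
Each generator $g$ fixes some $a_j$, so $d(a_i,ga_i)\le d(a_i,a_j)+d(ga_j,ga_i)\le2$. The inequality follows by the triangle inequality, and connectivity then follows from Lemma~\ref{lem:orbits}.
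\end{proof}

\begin{corollary}\label{cor:constants}
There are constants $D$ and $C$ such that the following hold for all cores $a,b$.
\begin{enumerate}
\item If $a\cap b$ has at most eight components, then $d(a,b)\le D$.
\item There is a core $b^*$ such that $d(b,b^*)\le C$ and $a\cap b^*$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from Lemmas~\ref{lem:orbits} and~\ref{lem:lipschitz}. For (2), we may assume that $a$ is standard, and we write $b=fa_j$. Triangulate $\bS$ so that the standard cores and the punctures are subcomplexes. Approximate $f$ by a piecewise linear homeomorphism $f'$ fixing $P$, so that $f^{-1}f'\in V$ and $b^*=f'a_j$ is in general position with respect to $a$. Then $a\cap b^*$ is finite, and $d(b,b^*)\le2\|f^{-1}f'\|$ is bounded by Lemma~\ref{lem:norm}.
\end{proof}

\section{Hyperbolicity of the core graph}\label{sec:hyp}

The goal of this section is to show that $\calC(S)$ is hyperbolic. We use the following criterion of Bowditch.

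\begin{lemma}[Guessing Geodesics Lemma, {\cite[Proposition 3.1]{Bow}}]\label{lem:guess}
Let $X$ be a connected graph and let $M\geq0$. Suppose that each pair of vertices $x,y$ lies in a chosen connected subgraph $L(x,y)$, and that
\begin{itemize}
\item $L(x,y)$ has diameter at most $M$ whenever $d(x,y)\le1$;
\item $L(x,y)\subset\calN_M(L(x,z)\cup L(z,y))$ for all vertices $x,y,z$.
\end{itemize}
Then $X$ is Gromov hyperbolic.
\end{lemma}

\subsection{Bicorns and surgeries}

\begin{definition}
A \emph{bicorn} of two cores $a$ and $b$ is a core which equals $a$, equals $b$, or is the union of an arc $I\subset a$ and an arc $J\subset b$ that meet only at common endpoints. Let $U(a,b)=U(b,a)$ be the set of all bicorns of $a$ and $b$.
\end{definition}

Let $I\subset a$ be a point or a closed arc that meets $b$. In the spherical case, assume also that $I$ contains exactly one puncture. A \emph{surgery of $b$ along $I$} is a core of the form $I'\cup\beta$, where $\beta$ is the closure of a component of $b\ssm I$ and $I'\subset I$ is a point or an arc. Every such surgery lies in $U(a,b)$, and $\beta\cap I\subset I'$ consists of at most two points.

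Surgeries always exist. In the spherical case, take the component of $b\ssm I$ containing an endpoint of $b$ that is not in $I$, and let $I'$ join its other end to the puncture of $I$.

In the projective case, let $\pi\colon S^2\to\RP$ be the double cover, and let $I_+$ and $I_-$ be the two lifts of $I$. These are disjoint compact sets, and the circle $\pi^{-1}(b)$ meets both. So this circle contains an arc $\tilde\beta$ from $I_+$ to $I_-$ whose interior misses $I_+\cup I_-$. Put $\beta=\pi(\tilde\beta)$, and let $I'\subset I$ join the ends of $\beta$. The simple closed curve $I'\cup\beta$ lifts to a path between antipodal points, so it is one-sided.

\begin{lemma}\label{lem:adjacent}
If $d(a,b)\le1$, then $U(a,b)\subset\calN_1(a)$.
\end{lemma}

\begin{proof}
Assume that $a\ne b$. In the projective case, $a\cup b$ is a wedge of two circles or a theta graph. The third circle of a theta graph is homologous to $a+b$ modulo $2$, so it is two-sided. Hence $U(a,b)=\{a,b\}$. In the spherical case, $a\cup b$ is a tree, so any core in it meets $a$ in a connected set.
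\end{proof}

\subsection{Thin triangles}
In the next lemma, the three cores may intersect each other in arbitrary closed sets.

\begin{lemma}\label{lem:thin}
For all cores $a,b,c$, we have $U(a,b)\subset\calN_2(U(a,c)\cup U(b,c))$.
\end{lemma}

\begin{proof}
Let $u\in U(a,b)$. There is nothing to prove if $u$ is $a$, $b$ or $c$. So let $u=I\cup J$, with $I\subset a$ and $J\subset b$ as in the definition of a bicorn.

\medskip
\noindent\textbf{The spherical case.}
Label the punctures so that $p_1\in I$, $p_2\in J$ and $p_3\notin u$. For $x\in I$, let $I_x$ be the part of $I$ between $p_1$ and $x$.

Suppose first that $p_3\in c$. Follow $c$ from $p_3$ to its first point $x$ on $u$. By symmetry, we may assume that $x\in I$. The union of this subarc of $c$ with $I_x$ is an element of $U(a,c)$, and it meets $u$ in the connected set $I_x$.

Now suppose that $c$ joins $p_1$ to $p_2$. The open set $S^2\ssm c$ is connected and contains $p_3$. Since $u\ne c$, it also contains a point of $u$. Hence there is an arc $\eta\subset S^2\ssm c$ that starts at $p_3$ and meets $u$ only at its other endpoint $x$. By symmetry, we may assume that $x\in I$. Then $e=\eta\cup I_x$ is a core, and $e\cap u=I_x$.

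Let $v=I_y\cup\beta\in U(a,c)$ be the surgery of $c$ along $I$. We have $\eta\cap\beta=\emptyset$, $\eta\cap I=\{x\}$ and $\beta\cap I=\{y\}$. Therefore $e\cap v=I_x\cap I_y$ is connected, and $d(u,v)\le2$.

\medskip
\noindent\textbf{The projective case.}
Suppose first that $c$ meets each of $I$ and $J$ in at most one point. If $c\cap u$ is a single point, then $d(u,c)=1$. Otherwise $c\cap u$ consists of two points, and we let $K\subset u$ be an arc joining them. A surgery $K\cup\beta$ of $c$ along $K$ meets $u$ in $K$ and meets $c$ in $\beta$. Thus $d(u,c)\le2$, and $c\in U(a,c)$.

By symmetry, we may now assume that $c\cap I$ has at least two points. The circle $\pi^{-1}(u)$ consists of four arcs $I_+,J_+,I_-,J_-$, in this cyclic order. It bounds two disks, which the antipodal map exchanges. Let $\Delta$ be one of them. We record an observation, which also holds with $J$ in place of $I$.
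\begin{itemize}
\item[$(*)$] Let $\tilde\eta$ be an arc from $I_+$ to $I_-$ whose interior misses $\pi^{-1}(u\cup P)$, and let $I''\subset I$ join the ends of $\pi(\tilde\eta)$. Then $\pi(\tilde\eta)\cup I''$ is a core, and it meets $u$ in the connected set $I''$.
\end{itemize}
Indeed, the interior of $\tilde\eta$ lies in one of the two open disks, on which $\pi$ is injective. So $\pi(\tilde\eta)\cup I''$ is a simple closed curve, and it lifts to a path between antipodal points.

Let $v=I'\cup\beta\in U(a,c)$ be a surgery of $c$ along $I$, constructed as above from an arc $\tilde\beta$ joining $I_+$ to $I_-$. Since $c\cap I$ has at least two points, $\beta$ is an embedded arc. Hence $\tilde\beta$ is disjoint from its antipode $-\tilde\beta$.

\medskip
\noindent\emph{Case 1: $\tilde\beta$ meets both $J_+$ and $J_-$.}
Then $\tilde\beta$ contains an arc from $J_+$ to $J_-$ whose interior misses $J_+\cup J_-$. This interior also misses $I_+\cup I_-$, because it lies in the interior of $\tilde\beta$. By $(*)$, we obtain an element of $U(b,c)$ within distance $1$ of $u$.

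\medskip
\noindent\emph{Case 2: $\tilde\beta$ misses one of $J_+$ and $J_-$.}
After replacing $\tilde\beta$ by $-\tilde\beta$ if necessary, it misses $J_-$. Then the compact set $F=J_+\cup\tilde\beta$ is disjoint from $-F$. Identify $\Delta$ with a square whose sides are $I_+,J_+,I_-,J_-$. Choose a smooth function on this square that equals $0$ near $F\cap\Delta$ and equals $1$ near $(-F)\cap\Delta$.

A generic level set, at a value in $(0,1)$, is a properly embedded compact $1$-manifold that misses $F$, $-F$ and $\pi^{-1}(P)$. It has an odd number of boundary points on $I_+$, so one of its components is an arc $\tilde\eta$ from $I_+$ to $I_-$. Let $e=\eta\cup I''$ be the core given by $(*)$, where $\eta=\pi(\tilde\eta)$. Then $e\cap u=I''$. Moreover $\eta\cap\beta=\emptyset$, $\eta\cap I\subset I''$ and $\beta\cap I\subset I'$. Therefore $e\cap v=I'\cap I''$ is connected, and $d(u,v)\le2$.
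\end{proof}

\subsection{Guessing geodesics}
It remains to show that the sets $U(a,b)$ are coarsely connected. Call a set of vertices \emph{$R$-connected} if any two of its elements are joined by a finite sequence in the set whose consecutive terms are at distance at most $R$.

\begin{lemma}\label{lem:connected}
For all cores $a,b$, the set $U(a,b)$ is $R$-connected, where $R=D+6C$.
\end{lemma}

\begin{proof}
We first show that $U(a,b)$ is $D$-connected when $a\cap b$ is finite. Let $I\subset a$ be an arc along which $b$ can be surgered, and let $n=|I\cap b|$. Choose nested arcs $I_1\subset\dots\subset I_n=I$ with $|I_j\cap b|=j$. We allow $I_1$ to be a point, and in the spherical case we require each $I_j$ to contain the puncture of $I$. Let $v_j=I_j'\cup\beta_j$ be any surgery of $b$ along $I_j$.

The intersection $v_1\cap b=\beta_1$ is connected. The intersection $v_j\cap v_{j+1}$ is the union of the four sets
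\[
I_j'\cap I_{j+1}',\qquad \beta_j\cap\beta_{j+1},\qquad I_j'\cap\beta_{j+1},\qquad \beta_j\cap I_{j+1}',
\]
which have at most $1$, $2$, $2$ and $3$ components respectively. By Corollary~\ref{cor:constants}(1), the sequence $b,v_1,\dots,v_n$ has steps of length at most $D$. So every surgery of $b$ along an arc of $a$ is joined to $b$ in the required way.

Every bicorn other than $a$ and $b$ is such a surgery, taken along its own $a$-part. To reach $a$, choose $I$ so that it meets $b$ and contains all of $a\cap b$, except possibly an endpoint of $a$ in the spherical case. A surgery along this $I$ meets $a$ in at most two components, so it is within distance $D$ of $a$. This settles the case where $a\cap b$ is finite.

If $b$ and $b'$ are adjacent, then Lemmas~\ref{lem:thin} and~\ref{lem:adjacent} give
\[
U(a,b)\subset\calN_2\big(U(a,b')\cup U(b',b)\big)\subset\calN_3(U(a,b')).
\]
Hence, for any cores $b$ and $b'$, the Hausdorff distance between $U(a,b)$ and $U(a,b')$ is at most $3d(b,b')$. Now take $b'$ to be the core $b^*$ of Corollary~\ref{cor:constants}(2). Then $U(a,b)$ is within Hausdorff distance $3C$ of a $D$-connected set, and the lemma follows.
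\end{proof}

\begin{proposition}\label{prop:hyp}
The core graph $\calC(S)$ is Gromov hyperbolic.
\end{proposition}

\begin{proof}
Let $L(a,b)$ be the subgraph spanned by $\calN_R(U(a,b))$. It contains $a$ and $b$, and it is connected by Lemma~\ref{lem:connected}. The two hypotheses of Lemma~\ref{lem:guess} follow from Lemmas~\ref{lem:adjacent} and~\ref{lem:thin}.
\end{proof}

\section{A quasi-isometry between the core graph and the homeomorphism group}\label{sec:qi}

Lemma~\ref{lem:lipschitz} bounds distance in $\calC(S)$ in terms of the fragmentation norm. This section proves the opposite inequality. As in \cite{SC} and \cite{BV}, the point is to show that the elements moving a vertex by at most one edge form a bounded set.

\subsection{Stabilizers of cores}

\begin{lemma}\label{lem:stab}
For each core $a$, the fragmentation norm is bounded on $\Stab_G(a)$.
\end{lemma}

\begin{proof}
Cut $\bS$ along $a$. This gives a quotient map $q\colon\Delta\to\bS$ from the closed unit disk, which identifies $z\in\partial\Delta$ with $\iota(z)$. Here $\iota(z)=-z$ in the projective case and $\iota(z)=\bar z$ in the spherical case. If some puncture is not on $a$, we arrange for it to be $q(0)$.

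An element $f\in\Stab_G(a)$ induces a homeomorphism of $\Delta$ that commutes with $\iota$ on the boundary. We also denote it by $f$. After passing to a subgroup of index at most two, we may assume that it preserves orientation.

Consider a path $(c_s)_{s\in[0,1]}$ of homeomorphisms of $\Delta$ that descend to homeomorphisms of $\bS$ fixing $P$. Suppose that $c_0=\id$ and that
\begin{equation}\label{eq:path}
|c_s(z)-c_{s'}(z)|\le4\pi|s-s'|\qquad\text{for all } z,s,s'.
\end{equation}
By uniform continuity of $q$, there is an integer $n$, independent of the path, such that $c_{(j+1)/n}\,c_{j/n}^{-1}\in V$ for all $j$. Thus $\|c_1\|$ is bounded by a constant independent of the path. We apply this twice.

First, write $f(e^{i\theta})=e^{i\varphi(\theta)}$, where $\varphi$ is an increasing homeomorphism of $\RR$ with $|\varphi(\theta)-\theta|\le4\pi$. In the projective case, $\varphi$ commutes with translation by $\pi$. In the spherical case $f$ fixes $1$, so we may take $\varphi$ to be odd. These properties are inherited by $\varphi_s(\theta)=(1-s)\theta+s\varphi(\theta)$. Hence the maps $c_s(re^{i\theta})=re^{i\varphi_s(\theta)}$ descend to $\bS$ and satisfy \eqref{eq:path}. It therefore suffices to bound the norm of $h=c_1^{-1}f$, which is the identity on $\partial\Delta$.

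For $t\in(0,1)$, let $h_t(z)=t\,h(z/t)$ when $|z|\le t$, and let $h_t(z)=z$ otherwise. These homeomorphisms fix $P$ and converge uniformly to $h$ as $t\to1$. Fix $t$ with $hh_t^{-1}\in V$. Choose a radial homeomorphism $k(re^{i\theta})=\rho(r)e^{i\theta}$ of $\Delta$ with $\rho(t)=1/2$. Interpolating linearly between the identity and $\rho$ gives a second path satisfying \eqref{eq:path}, so $\|k\|$ is uniformly bounded. Finally, $kh_tk^{-1}$ is supported in the fixed admissible disk $q(\{|z|\le1/2\})$. Its norm is uniformly bounded by Lemma~\ref{lem:norm}.
\end{proof}

\subsection{The quasi-isometry}

\begin{proposition}\label{prop:qi}
The orbit map $G\to\calC(S)$ given by $f\mapsto fa_1$ is a quasi-isometry. Consequently, $G$ is Gromov hyperbolic.
\end{proposition}

\begin{proof}
The map is Lipschitz by Lemma~\ref{lem:lipschitz}, and coarsely surjective by Lemma~\ref{lem:orbits}.

We claim that there is a constant $N$ such that $\|g\|\le N$ whenever $g\in G$ and $d(a_i,ga_j)\le1$ for some $i,j$. Fix $i$ and $j$. By Lemma~\ref{lem:orbits}, such pairs $(a_i,ga_j)$ lie in finitely many $G$-orbits. Choose a representative $(a_i,g_0a_j)$ of each. If $(a_i,ga_j)$ is in the orbit of $(a_i,g_0a_j)$, then
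\[
g\in\Stab_G(a_i)\,g_0\,\Stab_G(a_j).
\]
The claim now follows from Lemma~\ref{lem:stab}.

Let $f\in G$ and $n=\max\{1,d(a_1,fa_1)\}$. Join $a_1$ to $fa_1$ by vertices $b_0,\dots,b_n$ with $d(b_{j-1},b_j)\le1$. Write $b_j=f_ja_{i_j}$ with $f_j\in G$, where $f_0=\id$, $f_n=f$ and $i_0=i_n=1$. By the claim, $\|f_{j-1}^{-1}f_j\|\le N$ for each $j$. Hence
\[
\|f\|\le N\,d(a_1,fa_1)+N.
\]
This proves that the orbit map is a quasi-isometry. Hyperbolicity follows from Proposition~\ref{prop:hyp}.
\end{proof}

\subsection{The projective plane and the M\"obius band}

\begin{proof}[Proof of Theorem~\ref{thm:RP2}]
The graph $\calC^\dagger(\RP)$ is a $G$-invariant subgraph of $\calC(\RP)$. It contains every vertex, as well as the edges between the standard cores. The proof of Lemma~\ref{lem:lipschitz} therefore applies to it, and shows that it is connected and that
\[
d(a_1,fa_1)\le d_{\calC^\dagger}(a_1,fa_1)\le2\|f\|.
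\]
Now apply Proposition~\ref{prop:qi}.
\end{proof}

\begin{lemma}\label{lem:unbddproj}
In the projective case, $G$ is unbounded.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Bok}, there is a non-zero homogeneous quasimorphism $\psi$ on $\Homeo(\RP)$. Let $E$ be its defect. A homeomorphism supported in a closed disk is a commutator; we recall the reason in the next proof. So $|\psi|\le E$ on the generators, and $|\psi(f)|\le2E\|f\|$ for all $f$. Hence $\Homeo(\RP)$ is unbounded, and so is $\calC(\RP)$.

Now let $S$ be the M\"obius band. Then $\calC(S)$ is a subgraph of $\calC(\RP)$. A core of $\RP$ that passes through the puncture is adjacent to one that does not, obtained by pushing a small subarc aside. Thus the inclusion is $1$-Lipschitz and coarsely surjective, so $\calC(S)$ is unbounded. By Proposition~\ref{prop:qi}, so is $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
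(1) Put $\ell(g)=d(a_1,ga_1)$. Being loxodromic on $\calC^\dagger(\RP)$ is the same as being loxodromic on $\calC(\RP)$. On a finitely generated subgroup, $\ell$ is at most a constant multiple of word length. So a loxodromic element is not a distortion element.

Let $\delta$ be a hyperbolicity constant for $\calC(\RP)$. An isometry $g$ with $\ell(g^2)>\ell(g)+2\delta$ is loxodromic \cite[Chapitre 9, Lemme 2.2]{CDP}. Hence, if $f$ is not loxodromic, then
\begin{equation}\label{eq:double}
\ell(f^{2n})\le\ell(f^n)+A\qquad\text{for all } n\geq1,
\end{equation}
with $A=2\delta$.

Suppose that \eqref{eq:double} holds for some constant $A$. Then $\ell(f^{2^k})\le\ell(f)+Ak$. Writing $n$ in binary and using Proposition~\ref{prop:qi}, we get $\|f^n\|=O(\log^2n)$. By a theorem of Militon \cite{Mil}, stated as \cite[Lemma 14]{MR}, an element of the identity component of the homeomorphism group of a compact manifold is a distortion element provided that $\|f^n\|\log\|f^n\|=o(n)$. So $f$ is a distortion element. This proves the equivalence.

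Finally, let $f$ be a limit of non-loxodromic elements $g_j$. For fixed $n$ and large $j$, both $g_j^{-n}f^n$ and $g_j^{-2n}f^{2n}$ lie in $V$. Hence $f$ satisfies \eqref{eq:double} with $A=2\delta+2\sup_V\ell$, so it is a distortion element.

\smallskip
(2) Put $\lambda(f)=d_Y(y,fy)$. By Theorem~\ref{thm:RP2}, it is enough to show that $\lambda$ is bounded on $G_B$ for every closed disk $B$. For this we use the argument of Calegari--Freedman \cite{CF}. Suppose instead that there are elements $g_n\in G_B$ with $\lambda(g_n)\ge n^2$.

Choose a disk $B^+$ containing $B$ in its interior. Choose $s\in G_{B^+}$ such that the disks $s^j(B)$, $j\geq 0$, are disjoint, with diameters tending to $0$. Choose $t\in G$ such that the disks $t^j(B^+)$, $j\in\ZZ$, are disjoint, with diameters tending to $0$. The infinite products
\[
h_n=\prod_{j\ge0}s^jg_ns^{-j}\qquad\text{and}\qquad h=\prod_{n\ge1}t^nh_nt^{-n}
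\]
are homeomorphisms, and $g_n=[h_n,s]=[t^{-n}ht^n,s]$. So $g_n$ is a word of length at most $4n+4$ in $h$, $s$ and $t$. This gives $\lambda(g_n)=O(n)$, a contradiction.
\end{proof}

\section{Infinite coarse rank}\label{sec:rank}

Two things remain to be shown: that $G$ is unbounded for the thrice-punctured sphere, and that it has infinite coarse rank for the surfaces in Theorem~\ref{thm:main}(3). Both follow from a version, for punctured surfaces, of the displacement bound of Militon \cite{Mil} and Mann--Rosendal \cite{MR}.

\subsection{A lower bound on the fragmentation norm}
Assume that $S$ is neither a sphere with at most two punctures nor a projective plane with at most one. Make $\bS$ into an orbifold by placing a cone point of order $7$ at each puncture. Its Euler characteristic is $\chi(\bS)-\frac67|P|\le0$. It is therefore a quotient $X/\Lambda$, where $X$ is the Euclidean or hyperbolic plane and $\Lambda$ is a discrete cocompact group of isometries \cite{Sco}. Every element of infinite order in $\Lambda$ has positive translation length.

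\begin{lemma}\label{lem:spread}
There is a constant $K$ such that, for every $f\in G$, every lift $\tilde f$ of $f$ to $X$, and all $x,y\in X$,
\[
d_X(\tilde fx,\tilde fy)\le d_X(x,y)+2K\|f\|.
\]
\end{lemma}

\begin{proof}
Each $B_i$ contains at most one cone point. So the components of its preimage in $X$ are compact disks, and their diameters are bounded by some constant $K$. Lifting the Alexander isotopy shows that each element of $G_{B_i}$ has a lift supported in these disks and preserving each of them. Hence $f$ has a lift that moves every point by at most $K\|f\|$, and this lift satisfies the inequality. Every other lift differs from it by an element of $\Lambda$, which is an isometry.
\end{proof}

\begin{lemma}\label{lem:unbddsph}
If $S$ is the thrice-punctured sphere, then $G$ is unbounded.
\end{lemma}

\begin{proof}
Choose $\gamma\in\Lambda$ of infinite order, and represent it by a smooth loop in $S$. Let $f$ be the end of a compactly supported isotopy of $S$ that pushes the basepoint once around this loop. Lifting the isotopy gives a lift $\tilde f$ that commutes with $\Lambda$. It fixes every point $y$ lying over a puncture, and $\tilde fx=\gamma x$ for a suitable lift $x$ of the basepoint. Then $d_X(\tilde f^nx,\tilde f^ny)=d_X(\gamma^nx,y)$ tends to infinity. By Lemma~\ref{lem:spread}, so does $\|f^n\|$.
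\end{proof}

\subsection{Twisting along a non-peripheral curve}

\begin{proposition}\label{prop:rank}
If $S$ is not one of the six surfaces in parts (1) and (2) of Theorem~\ref{thm:main}, then $G$ has infinite coarse rank.
\end{proposition}

\begin{proof}
We first find a two-sided simple closed curve $c\subset S$ that represents an element $\gamma\in\Lambda$ of infinite order. If $\bS$ is neither $S^2$ nor $\RP$, take a two-sided non-separating curve. It has infinite order in $\pi_1(\bS)$, which is a quotient of $\Lambda$.

Otherwise, either $\bS=S^2$ and $|P|\ge4$, or $\bS=\RP$ and $|P|\ge2$. Let $c$ bound a disk containing exactly two punctures. On its other side is a disk with at least two cone points, or a M\"obius band with or without cone points. The curve has infinite order in the orbifold group of each side. By van Kampen's theorem, it has infinite order in $\Lambda$.

Let $\RR/\ZZ\times[0,1]\subset S$ be an annulus around $c$. Let $W$ be the Banach space of continuous functions on $[0,1]$ that vanish at both endpoints. Define a continuous homomorphism $\Phi\colon W\to G$ by
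\[
\Phi(\varphi)(\theta,s)=(\theta+\varphi(s),s)
\]
on the annulus, extended by the identity. There is $r>0$ such that $\Phi(\varphi)\in V$ whenever $\|\varphi\|_\infty\le r$. Since $\Phi(\varphi)=\Phi(\varphi/n)^n$, the norm $\|\Phi(\varphi)\|$ is at most an affine function of $\|\varphi\|_\infty$.

For the lower bound, consider a component $\RR\times[0,1]\subset X$ of the preimage of the annulus, on which $\gamma$ acts by unit translation. One lift of $\Phi(\varphi)$ preserves this strip and acts on it by the same formula. This lift fixes $y=(0,0)$ and takes $x=(0,s)$ to $(\varphi(s),s)$. Let $\tau>0$ be the translation length of $\gamma$. Then $d_X(x,y)$ is bounded, while the distance between the images of $x$ and $y$ is at least $\tau|\varphi(s)|$ minus a constant. By Lemma~\ref{lem:spread}, $\|\Phi(\varphi)\|$ is at least an increasing affine function of $\|\varphi\|_\infty$.

Thus $\Phi$ is a quasi-isometric embedding. For every $k$, the integer combinations of $k$ bump functions with disjoint supports form a quasi-isometrically embedded copy of $\ZZ^k$ in $W$.
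\end{proof}

Proposition~\ref{prop:bounded} gives part (1) of the main theorem. Proposition~\ref{prop:qi} and Lemmas~\ref{lem:unbddproj} and~\ref{lem:unbddsph} give part (2), and Proposition~\ref{prop:rank} gives part (3). We have therefore proved:

\medskip
\noindent\textbf{Theorem 1.1.}
\textit{Let $S$ be a connected surface of finite type. If $S$ is the sphere, the plane or the open annulus, then $\Homeo_0(S)$ is coarsely bounded. If $S$ is the projective plane, the open M\"obius band or the thrice-punctured sphere, then $\Homeo_0(S)$ is non-trivially hyperbolic. In every other case, $\Homeo_0(S)$ has infinite coarse rank.}

\begin{thebibliography}{99}

\bibitem{BNQR}
A.~Bar-Natan, Y.~Qing and K.~Rafi, \emph{The non-peripheral curve graph and divergence in big mapping class groups}, arXiv:2603.21560 (2026).

\bibitem{BV}
A.~Bar-Natan and Y.~Verberne, \emph{Hyperbolicity of big mapping class groups}, arXiv:2611.37535 (2026).

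\bibitem{Bok}
L.~B\"oke, \emph{Non-orientable surfaces have stably unbounded homeomorphism group}, arXiv:2602.10707 (2026).

\bibitem{BHW}
J.~Bowden, S.~Hensel and R.~Webb, \emph{Quasi-morphisms on surface diffeomorphism groups}, J. Amer. Math. Soc. \textbf{35} (2022), 211--231.

\bibitem{Bow}
B.~Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014), 269--280.

\bibitem{CF}
D.~Calegari and M.~Freedman, \emph{Distortion in transformation groups}, with an appendix by Y.~de Cornulier, Geom. Topol. \textbf{10} (2006), 267--293.

\bibitem{CDP}
M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{EK}
R.~Edwards and R.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. \textbf{93} (1971), 63--88.

\bibitem{HPW}
S.~Hensel, P.~Przytycki and R.~Webb, \emph{1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. \textbf{17} (2015), 755--762.

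\bibitem{Kun}
E.~Kuno, \emph{Uniform hyperbolicity of nonseparating curve graphs of nonorientable surfaces}, preprint (2021).

\bibitem{LM}
F.~Le Roux and K.~Mann, \emph{Strong distortion in transformation groups}, Bull. Lond. Math. Soc. \textbf{50} (2018), 46--62.

\bibitem{MR}
K.~Mann and C.~Rosendal, \emph{Large-scale geometry of homeomorphism groups}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2748--2779. Numbering refers to arXiv:1607.02106.

\bibitem{Mil}
E.~Militon, \emph{Distortion elements for surface homeomorphisms}, Geom. Topol. \textbf{18} (2014), 521--614.

\bibitem{PS}
P.~Przytycki and A.~Sisto, \emph{A note on acylindrical hyperbolicity of mapping class groups}, in Hyperbolic geometry and geometric group theory, Adv. Stud. Pure Math. 73, Math. Soc. Japan, 2017.

\bibitem{Ras}
A.~Rasmussen, \emph{Uniform hyperbolicity of the graphs of nonseparating curves via bicorn curves}, Proc. Amer. Math. Soc. \textbf{148} (2020), 2345--2357.

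\bibitem{Ros}
C.~Rosendal, \emph{Coarse geometry of topological groups}, Cambridge Tracts in Math. 223, Cambridge University Press, 2022.

\bibitem{SC}
A.~Schaffer-Cohen, \emph{Graphs of curves and arcs quasi-isometric to big mapping class groups}, arXiv:2006.14760 (2020).

\bibitem{Sco}
P.~Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem{Vla}
N.~Vlamis, \emph{Homeomorphism groups of telescoping 2-manifolds are strongly distorted}, preprint (2024).

\end{thebibliography}

\end{document}
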